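\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dir}{div}
\DeclareMathOperator*{\esslim}{ess\,lim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\om}{\Omega}
\newcommand{\pom}{{\partial\Omega}}
\newcommand{\dt}{\partial_t}
\newcommand{\nn}{\nabla}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bS}{\boldsymbol{S}}
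\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bO}{\boldsymbol{0}}

\begin{document}

\title{On a Navier--Stokes--Fourier-like system with temperature-dependent
thresholds: a short proof of existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Maringov\'a and \v Zabensk\'y proved the large-data existence of weak
solutions for a heat-conducting incompressible fluid whose response in the bulk
and on the wall is governed by temperature-dependent thresholds. We give a short,
self-contained proof of their theorem. The constitutive relations are identified
by testing the limit momentum equation with the velocity frozen at one instant,
subtracting the result from the energy inequality, and applying Lebesgue's
differentiation theorem. This replaces the $L^\infty$-truncation, the pressure
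decomposition and Minty's method. The approximate solutions come from one time
discretization, so the proof contains only one passage to the limit.
\end{abstract}

\section{Introduction}

This paper concerns unsteady flows of an incompressible heat-conducting fluid in
a three-dimensional container. Depending on its temperature, the fluid is of
Bingham, Navier--Stokes or activated Euler type, and its slip along the wall is
subject to similar thresholds. The model and its existence theory are due to
Maringov\'a and \v Zabensk\'y~\cite{MZ}. Our aim is a simpler proof of their
theorem.

\paragraph{Formulation of the problem.}
Let $\om\subset\R^3$ be a bounded domain with outer unit normal $\bn$, and put
$Q:=(0,T)\times\om$ and $\Gamma:=(0,T)\times\pom$. The unknowns are the velocity
$\bv$, the pressure $p$, the deviatoric stress $\bS$ and the internal energy $e$,
which plays the role of the temperature. We write $\bD\bv$ for the symmetric part
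of $\nn\bv$ and $E:=\frac12|\bv|^2+e$. As in the theorem of~\cite{MZ}, there is no
body force. In $Q$ we require
\begin{equation}\label{system}
\begin{aligned}
\dt\bv+\dir(\bv\otimes\bv)-\dir\bS+\nn p&=\bO,\qquad \dir\bv=0,\\
\dt E+\dir\bigl((E+p)\bv-\bS\bv-\kappa(e)\nn e\bigr)&=0,\\
\dt e+\dir\bigl(e\bv-\kappa(e)\nn e\bigr)&\ge\bS\cdot\bD\bv,
\end{aligned}
\end{equation}
and we impose
\begin{equation}\label{data}
\bv\cdot\bn=0\ \text{ and }\ \kappa(e)\nn e\cdot\bn=0\ \text{ on }\Gamma,\qquad
\bv(0)=\bv_0\ \text{ and }\ e(0)=e_0\ \text{ in }\om.
\end{equation}
Let the subscript $\tau$ denote the tangential part of a vector, so that
$\bv_\tau=\bv$ on $\Gamma$, and let $\bs:=-(\bS\bn)_\tau$ be the wall stress. The
constitutive relations, called graphs $\A$ and $\B$, are
\begin{align}
2\nu(e)\bigl(|\bD\bv|-\tau_1(e)\bigr)^+\frac{\bD\bv}{|\bD\bv|}
&=\bigl(|\bS|-\tau_2(e)\bigr)^+\frac{\bS}{|\bS|}&&\text{in }Q,\label{graphA}\\
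\gamma(e)\bigl(|\bv_\tau|-\sigma_1(e)\bigr)^+\frac{\bv_\tau}{|\bv_\tau|}
&=\bigl(|\bs|-\sigma_2(e)\bigr)^+\frac{\bs}{|\bs|}&&\text{on }\Gamma,\label{graphB}
\end{align}
with the convention $\bO/|\bO|:=\bO$. In each relation at most one of the two
thresholds is positive for a given value of $e$.

\paragraph{Result.}
We prove that \eqref{system}--\eqref{graphB} has a global weak solution for
arbitrarily large data. The precise statement, Theorem~\ref{main} below, has the
hypotheses and all the conclusions of~\cite[Theorem~2]{MZ}.

\paragraph{Discussion.}
The main difficulty is to show that weak limits of approximate solutions satisfy
\eqref{graphA}. Monotonicity methods call for the energy equality, which is
unavailable because $\bv$ is not an admissible test function in the momentum
equation. In~\cite{MZ} one therefore splits the pressure, truncates the difference
between the approximate and the limit velocity at a carefully selected height, and
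concludes by Egorov's theorem and a Minty-type lemma for graphs that move with the
temperature. The approximate solutions rest on a cut-off of the convective term, a
quasi-compressible regularization and a two-level Galerkin method, with the
details referred to~\cite{BFM}. Related work on more general growth exponents uses
similar approximations~\cite{ABL} or the Lipschitz truncation~\cite{DRW,ST,LSS}.

We use instead that, for almost every \emph{fixed} time $a$, the field $\bv(a)$
is an admissible time-independent test function. Comparing the resulting identity
with the energy inequality on $(a,b)$ and letting $b\to a_+$ shows that the
dissipation at time $a$ does not exceed the power of the stresses
(Lemma~\ref{key}). If the dissipation is written as the sum of a convex potential
and its conjugate, this inequality is equivalent to \eqref{graphA} and
\eqref{graphB} together. The argument does not refer to the approximation, so we
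are free to use the implicit Euler scheme. Each of its steps is a steady problem,
in which the convective term needs no modification.

Several ingredients are borrowed. Expressing a monotone law by equality in the
Fenchel--Young inequality is the idea behind the principle of Brezis and
Ekeland~\cite{BE}. The closest work on fluids is that of Abbatiello and
Feireisl~\cite{AF}, who define dissipative solutions by such an energy inequality,
started at time zero, and recover the constitutive law under additional
regularity. Lemma~\ref{key} is a one-sided variant of Kato's argument for
differentiating a norm~\cite[Lemma~1.3]{Kato}; we are not aware of its earlier use
in place of a truncation. The formulation by means of the total energy comes
from~\cite{FM,BFM}, the use of the Neumann problem for the pressure
from~\cite{BMR}, and the estimates of $\nn e$ from~\cite{BG}. Our regularization
of the graphs is close to that of~\cite{MZ}, and the treatment of the initial data
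follows~\cite{BFM,MZ}.

\paragraph{Paper arrangement.}
Section~\ref{prelim} contains the notation, the standard tools and the
assumptions, and Section~\ref{result} the theorem. In Section~\ref{relations} we
rewrite and approximate the two graphs and prove the lemma that identifies them.
The theorem is proved in Section~\ref{proof}. The proof of a semicontinuity lemma
is left to the Appendix.

\section{Preliminaries}\label{prelim}

The norms of $L^q(\om)$, $W^{1,q}(\om)$ and $L^q(\pom)$ are $\|\cdot\|_q$,
$\|\cdot\|_{1,q}$ and $\|\cdot\|_{q,\pom}$. We write $(f,g):=\int_\om f\cdot g\,dx$
and $(f,g)_\pom:=\int_\pom f\cdot g\,dS$. With $q':=q/(q-1)$, we set
\begin{gather*}
W^{1,q}_{\bn}:=\{\bw\in W^{1,q}(\om):\ \bw\cdot\bn=0\text{ on }\pom\},\qquad
V:=\{\bw\in W^{1,2}_{\bn}:\ \dir\bw=0\},\\
W^{-1,q}:=\bigl(W^{1,q'}(\om)\bigr)^*,\qquad
W^{-1,q}_{\bn}:=\bigl(W^{1,q'}_{\bn}\bigr)^*.
\end{gather*}
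The closure of $V$ in $L^2(\om)$ is $L^2_{\bn,\dir}$; its elements are orthogonal
to gradients. Further, $L^q_0$ consists of the functions in $L^q(\om)$ with zero
mean, $\mathcal C_w$ denotes weakly continuous functions, and $\mathcal M(0,T;X)$
denotes $X$-valued measures of finite total variation. For $\bv\in V$ we have
\begin{equation}\label{transport}
(\bv,\nn z)=0,\qquad
\bigl(\bv\otimes\bv,\nn(\bv u)\bigr)=\tfrac12\bigl(|\bv|^2\bv,\nn u\bigr)
\end{equation}
for all $z\in W^{1,6/5}(\om)$ and $u\in W^{1,\infty}(\om)$. The second identity
follows from the first with $z=\frac12|\bv|^2u$.

Let $\om$ be of class $\mathcal C^{1,1}$. We use Korn's inequality
$\|\bw\|_{1,2}\le C(\|\bw\|_2+\|\bD\bw\|_2)$ and the interpolation and trace
inequalities
\begin{gather}
L^\infty(0,T;L^2(\om))\cap L^2(0,T;W^{1,2}(\om))\hookrightarrow L^{10/3}(Q),
\qquad \|f\|_4^2\le C\|f\|_2^{1/2}\|f\|_{1,2}^{3/2},\label{interp}\\
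\|f\|_{q,\pom}^q\le C\|f\|_q^{q-1}\|f\|_{1,q}\qquad(1<q<\infty).\label{trace}
\end{gather}
Beyond basic functional analysis, we quote only the following three results.
\begin{itemize}
\item[(N)] \emph{Neumann problem}~\cite[Section~2.4]{Gr}. If $1<q<\infty$ and
$\psi\in L^q_0$, there is a unique $\phi_\psi\in W^{2,q}(\om)\cap L^q_0$ with
$\Delta\phi_\psi=\psi$ in $\om$ and $\nn\phi_\psi\cdot\bn=0$ on $\pom$. Moreover,
$\|\nn\phi_\psi\|_{1,q}\le C\|\psi\|_q$.
\item[(B)] \emph{Brezis' theorem}~\cite[Proposition~27.6, Theorem~27.A]{Ze}. Let
$X$ be a separable reflexive Banach space. Let $A_1:X\to X^*$ be bounded,
continuous and monotone, and let $A_2:X\to X^*$ map weakly convergent sequences to
strongly convergent ones. If $\langle(A_1+A_2)w,w\rangle/\|w\|\to\infty$ as
$\|w\|\to\infty$, then $A_1+A_2$ is onto.
\item[(S)] \emph{Aubin--Lions--Simon lemma}~\cite[Theorem~5]{Si}. Let
$X\hookrightarrow Z\hookrightarrow Y$ be Banach spaces, the first embedding being
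compact. A bounded subset of $L^1(0,T;X)$ on which
$\int_0^{T-\eta}\|f(t+\eta)-f(t)\|_Y\,dt\to0$ uniformly as $\eta\to0_+$ is
relatively compact in $L^1(0,T;Z)$.
\end{itemize}

\begin{ass}\label{coef}
The functions $\nu,\gamma,\kappa,\tau_1,\tau_2,\sigma_1,\sigma_2:\R\to\R$ are
continuous, and there are constants $c_0,c_1,c_2>0$ such that
\[
0\le\tau_1,\tau_2,\sigma_1,\sigma_2\le c_0,\qquad
c_1\le\nu,\gamma,\kappa\le c_2,\qquad \tau_1\tau_2=\sigma_1\sigma_2=0.
\]
\end{ass}

\section{The result}\label{result}

\begin{thm}[Maringov\'a and \v Zabensk\'y]\label{main}
Let $T>0$, let $\om\subset\R^3$ be a bounded $\mathcal C^{1,1}$ domain, and let
Assumption~\ref{coef} hold. Suppose that $\bv_0\in L^2_{\bn,\dir}$,
$e_0\in L^1(\om)$ and $e_0\ge c_3$ a.e.\ for a constant $c_3>0$. Then there is
$(\bv,p,\bS,\bs,e)$, with $\bS$ symmetric and traceless and $\bs$ tangential, such
that for all $1<q<\frac54$ and $1<r<\frac{10}9$
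\begin{gather*}
\bv\in\mathcal C_w([0,T];L^2(\om))\cap L^2(0,T;V),\qquad
\dt\bv\in L^{5/3}(0,T;W^{-1,5/3}_{\bn}),\\
p\in L^{5/3}(Q),\qquad \bS\in L^2(Q),\qquad \bs\in L^2(\Gamma),\\
e\in L^\infty(0,T;L^1(\om))\cap L^q(0,T;W^{1,q}(\om)),\qquad
e\ge c_3\text{ a.e.\ in }Q,\\
\dt e\in\mathcal M(0,T;W^{-1,r}),\qquad \dt E\in L^r(0,T;W^{-1,r}),
\end{gather*}
where $E=\frac12|\bv|^2+e$. For a.e.\ $t\in(0,T)$, all $\bw\in W^{1,5/2}_{\bn}$
and all $u\in W^{1,\infty}(\om)$,
\begin{gather}
\langle\dt\bv,\bw\rangle+(\bS-p\bI-\bv\otimes\bv,\nn\bw)+(\bs,\bw)_\pom=0,
\label{mom}\\
\langle\dt E,u\rangle+\bigl(\bS\bv-(E+p)\bv+\kappa(e)\nn e,\nn u\bigr)
+(\bs\cdot\bv,u)_\pom=0.\label{tot}
\end{gather}
Relations \eqref{graphA} and \eqref{graphB} hold almost everywhere. For each
non-negative $u\in W^{1,\infty}(\om)$,
\begin{equation}\label{int}
\langle\dt e,u\rangle+\bigl(\kappa(e)\nn e-e\bv,\nn u\bigr)\ge(\bS\cdot\bD\bv,u)
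\end{equation}
in the sense of measures on $(0,T)$. Finally,
\begin{equation}\label{init}
\lim_{t\to0_+}\|\bv(t)-\bv_0\|_2=0,\qquad \esslim_{t\to0_+}\|e(t)-e_0\|_1=0.
\end{equation}
\end{thm}

\section{Properties, approximation and identification of the graphs}
\label{relations}

We treat both graphs at once. Let $(\mu,\alpha,\beta)$ stand for either
$(2\nu,\tau_1,\tau_2)$ or $(\gamma,\sigma_1,\sigma_2)$, evaluated at $e\in\R$, so
that $\alpha\beta=0$. For $\bx,\by$ in $\R^{3\times3}$ or $\R^3$, respectively,
put $\xi:=|\bx|-\alpha$ and $\zeta:=|\by|-\beta$. Both relations then read
\begin{equation}\label{graph}
\mu\,\xi^+\frac{\bx}{|\bx|}=\zeta^+\frac{\by}{|\by|}.
\end{equation}
The dissipation associated with \eqref{graph} is
\[
F(\bx,\by,e):=\frac\mu2(\xi^+)^2+\beta|\bx|+\frac1{2\mu}(\zeta^+)^2+\alpha|\by|.
\]
It is continuous, convex in $(\bx,\by)$, and satisfies
$0\le F\le C(1+|\bx|^2+|\by|^2)$.

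\begin{lem}\label{young}
We have $F(\bx,\by,e)\ge\bx\cdot\by$, and equality implies \eqref{graph}.
\end{lem}

\begin{proof}
Since $\alpha\beta=0$, we have $|\bx||\by|=\xi\zeta+\beta|\bx|+\alpha|\by|$.
Therefore
\[
F-\bx\cdot\by=\frac1{2\mu}(\mu\xi^+-\zeta^+)^2+(\xi^+\zeta^+-\xi\zeta)
+(|\bx||\by|-\bx\cdot\by).
\]
One of $\alpha,\beta$ vanishes, so one of $\xi,\zeta$ is non-negative. Hence all
three terms are non-negative. If their sum is zero, then $\mu\xi^+=\zeta^+$ and
$\bx\cdot\by=|\bx||\by|$. Either $\xi^+=\zeta^+=0$, or $\bx$ and $\by$ are non-zero
and have the same direction. In both cases \eqref{graph} holds.
\end{proof}

For $h>0$ we approximate \eqref{graph} by the explicit relation
\[
\by=\bG^h(\bx,e):=\Bigl(\mu\,\xi^++\beta\min\{1,|\bx|/h\}\Bigr)\frac{\bx}{|\bx|}.
\]
When the graph matters, we write $F_\A,\bG^h_\A$ or $F_\B,\bG^h_\B$.

\begin{lem}\label{approx}
The function $\bG^h$ is continuous, and monotone in $\bx$. If $\by=\bG^h(\bx,e)$,
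then
\[
|\by|\le2c_2|\bx|+c_0,\qquad
\bx\cdot\by\ge\tfrac{c_1}2\bigl(|\bx|^2-c_0^2\bigr)^+,\qquad
F(\bx,\by,e)\le\bx\cdot\by+c_0h.
\]
\end{lem}

\begin{proof}
The factor in front of $\bx/|\bx|$ is continuous, non-decreasing in $|\bx|$, and
zero at $\bx=\bO$. Thus $\bG^h$ is continuous and $\bG^h(\cdot,e)$ is the gradient
of a convex function. The first bound is clear, and the second follows from
$\bx\cdot\by\ge c_1(|\bx|-c_0)^+|\bx|$. Finally, $\zeta^+\le\mu\xi^+$ and
$\alpha|\by|=\alpha\mu\xi^+$, whence
\[
F\le\mu\xi^+(\xi^++\alpha)+\beta|\bx|=\mu\xi^+|\bx|+\beta|\bx|
=\bx\cdot\by+\beta|\bx|\bigl(1-|\bx|/h\bigr)^+\le\bx\cdot\by+c_0h.\qedhere
\]
\end{proof}

The next lemma is an instance of the lower semicontinuity of convex integrals
(see~\cite{Io}). Its proof is given in the Appendix.

\begin{lem}\label{lsc}
Let $U$ be $Q$ or $\Gamma$, and let $h\to0$ along a sequence. Suppose that
$\by_h=\bG^h(\bx_h,e_h)$, that $(\bx_h,\by_h)\to(\bx,\by)$ weakly in $L^2(U)$, and
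that $e_h\to e$ a.e. If $0\le\varphi_h\le C$ and $\varphi_h\to\varphi$ a.e., then
\[
\int_U\varphi\,F(\bx,\by,e)\le\liminf_{h\to0}\int_U\varphi_h\,\bx_h\cdot\by_h.
\]
\end{lem}

We now come to the lemma that replaces the truncation.

\begin{lem}\label{key}
Let $J\subset(0,T)$ have full measure, and let $\bv:J\to V$,
$\bg\in L^1(0,T;V^*)$ and $\Lambda\in L^1(0,T)$. Suppose that for all $a<b$ in $J$
\begin{gather}
(\bv(b)-\bv(a),\bw)+\int_a^b\langle\bg(t),\bw\rangle\,dt=0
\quad\text{for all }\bw\in V,\label{key1}\\
\tfrac12\|\bv(b)\|_2^2-\tfrac12\|\bv(a)\|_2^2+\int_a^b\Lambda(t)\,dt\le0.
\label{key2}
\end{gather}
Then $\Lambda(a)\le\langle\bg(a),\bv(a)\rangle$ for a.e.\ $a\in(0,T)$.
\end{lem}

\begin{proof}
Let $a\in J$ be a Lebesgue point of both $\bg$ and $\Lambda$. Take $\bw=\bv(a)$ in
\eqref{key1} and subtract the result from \eqref{key2}:
\[
\tfrac12\|\bv(b)-\bv(a)\|_2^2
+\int_a^b\bigl(\Lambda(t)-\langle\bg(t),\bv(a)\rangle\bigr)\,dt\le0.
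\]
Drop the first term, divide by $b-a$, and let $b\to a_+$ within $J$.
\end{proof}

\begin{rem}
The lemma does not assert the energy equality. A loss of kinetic energy
concentrated on a null set of times remains possible, but it does not affect a
relation that is required only almost everywhere. Quadratic growth matters here,
because it places the convective term in $L^1(0,T;V^*)$. We make no claim about
the full range of exponents reached by the Lipschitz truncation.
\end{rem}

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $h:=T/k$ with $k\in\mathbb N$, and write $\delta z^j:=(z^j-z^{j-1})/h$ for any
sequence $(z^j)$. Put $\bv^0:=\bv_0$, and choose
$e^0\in\mathcal C^\infty(\overline\om)$ with $e^0\ge c_3$ and
$\|e^0-e_0\|_1\le h$. For $j=1,\dots,k$ we look for $\bv^j\in V$, $p^j\in L^2_0$
and $e^j\in W^{1,2}(\om)$ such that
\begin{align}
(\delta\bv^j,\bw)+(\bS^j-p^j\bI-\bv^j\otimes\bv^j,\nn\bw)+(\bs^j,\bw)_\pom&=0
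&&\text{for all }\bw\in W^{1,2}_{\bn},\label{dmom}\\
(\delta e^j,u)+(\bq^j,\nn u)&=(\tilde f^j,u)
&&\text{for all }u\in W^{1,2}(\om).\label{dint}
\end{align}
Here
\begin{gather*}
\bS^j:=\bG^h_\A(\bD\bv^j,e^{j-1}),\qquad \bs^j:=\bG^h_\B(\bv^j,e^{j-1}),\qquad
\bq^j:=\kappa(e^{j-1})\nn e^j-e^j\bv^j,\\
f^j:=\bS^j\cdot\bD\bv^j+\tfrac h2|\delta\bv^j|^2,\qquad
\tilde f^j:=\min\{f^j,M_j\}.
\end{gather*}
Note that $0\le f^j\in L^1(\om)$. The number $M_j>0$ is chosen, once $\bv^j$ is
known, so large that $\|f^j-\tilde f^j\|_1\le h$. The second term in $f^j$ turns
the kinetic energy lost by the scheme into heat.

\begin{lem}\label{scheme}
The scheme has a solution. It satisfies $e^j\ge c_3$ and, with $C$ independent of
$h$ and $j$,
\begin{equation}\label{pressure}
\|p^j\|_{5/3}\le C\bigl(\|\bS^j\|_2+\|\bv^j\|_{10/3}^2+\|\bs^j\|_{2,\pom}\bigr).
\end{equation}
Moreover, with $K^j:=\frac12|\bv^j|^2$, for all $u\in W^{1,\infty}(\om)$
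\begin{equation}\label{dkin}
(\delta K^j,u)+\bigl(\bS^j\bv^j-(K^j+p^j)\bv^j,\nn u\bigr)
+(\bs^j\cdot\bv^j,u)_\pom=-(f^j,u).
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\bv^{j-1}$ and $e^{j-1}\ge c_3$ are known. Define
$A_1,A_2:V\to V^*$ by
\begin{align*}
\langle A_1\bv,\bw\rangle&:=h^{-1}(\bv,\bw)
+\bigl(\bG^h_\A(\bD\bv,e^{j-1}),\bD\bw\bigr)
+\bigl(\bG^h_\B(\bv,e^{j-1}),\bw\bigr)_\pom,\\
\langle A_2\bv,\bw\rangle&:=-(\bv\otimes\bv,\nn\bw).
\end{align*}
By Lemma~\ref{approx} and Korn's inequality, $A_1$ is bounded, continuous,
monotone and coercive. The operator $A_2$ turns weak convergence into strong
convergence, because $V$ is compactly embedded in $L^4(\om)$, and
$\langle A_2\bv,\bv\rangle=0$ by \eqref{transport}. Hence (B) gives $\bv^j\in V$
satisfying \eqref{dmom} for all $\bw\in V$.

By (N) and the Riesz theorem, there is $p^j\in L^2_0$ such that
\[
(p^j,\psi)=(\bS^j-\bv^j\otimes\bv^j,\nn^2\phi_\psi)+(\bs^j,\nn\phi_\psi)_\pom
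\qquad\text{for all }\psi\in L^2_0.
\]
Since $\delta\bv^j$ is orthogonal to gradients, this is \eqref{dmom} for
$\bw=\nn\phi_\psi$. Any $\bw\in W^{1,2}_{\bn}$ differs from $\nn\phi_{\dir\bw}$ by
an element of $V$, so \eqref{dmom} holds in general. Taking $\psi\in L^{5/2}_0$
and using (N) with $q=\frac52$ gives \eqref{pressure} by duality. To obtain
\eqref{dkin}, take $\bw=\bv^ju$ in \eqref{dmom} and use \eqref{transport} together
with $\delta\bv^j\cdot\bv^j=\delta K^j+\frac h2|\delta\bv^j|^2$.

Equation \eqref{dint} is linear in $e^j$, and $\tilde f^j$ is bounded. Its
bilinear form is bounded on $W^{1,2}(\om)$, and it is coercive because
$(e\bv^j,\nn e)=0$ by \eqref{transport}. The Lax--Milgram lemma therefore gives
$e^j$. Test \eqref{dint} with $u=\min\{e^j-c_3,0\}$. The convective term vanishes,
since $e^j\nn u=\nn(\frac12u^2+c_3u)$. The diffusive term is non-negative, the
right-hand side is non-positive, and $(e^j-e^{j-1})u\ge u^2$. Thus $u=0$, that is,
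$e^j\ge c_3$.
\end{proof}

For $t\in((j-1)h,jh]$ we put $t_h:=jh$, $\bv_h(t):=\bv^j$ and
$\delta\bv_h(t):=\delta\bv^j$, and likewise for all other quantities. We also put
$\check e_h(t):=e^{j-1}$. From now on, $C$ does not depend on $h$.

\begin{lem}\label{bounds}
Let $1\le m<\frac53$, $1<q<\frac54$ and $1<r<\frac{10}9$. The following bounds
hold uniformly in $h$:
\begin{gather*}
\bv_h\text{ in }L^\infty(0,T;L^2(\om))\cap L^2(0,T;V)\cap L^{10/3}(Q),\qquad
\delta\bv_h\text{ in }L^{5/3}(0,T;W^{-1,5/3}_{\bn}),\\
\bS_h\text{ in }L^2(Q),\qquad \bs_h\text{ in }L^2(\Gamma),\qquad
p_h\text{ in }L^{5/3}(Q),\\
e_h\text{ in }L^\infty(0,T;L^1(\om))\cap L^m(Q)\cap L^q(0,T;W^{1,q}(\om)),\qquad
\delta e_h\text{ in }L^1(0,T;W^{-1,r}).
\end{gather*}
Moreover, for all $t\in(0,T)$ and all non-negative $u\in W^{1,\infty}(\om)$,
\begin{equation}\label{root}
\|\bv_h(t)\|_2\le\|\bv_0\|_2,\qquad
\bigl(\sqrt{e_h(t)},u\bigr)\ge\bigl(\sqrt{e^0},u\bigr)
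-C\sqrt{t_h}\,\|\nn u\|_\infty.
\end{equation}
\end{lem}

\begin{proof}
Take $u=1$ in \eqref{dkin} and sum over $j$. Since $\bs^j\cdot\bv^j\ge0$, we get
the first inequality in \eqref{root} and $\int_Qf_h\le\frac12\|\bv_0\|_2^2$.
Lemma~\ref{approx}, Korn's inequality, \eqref{interp} and \eqref{trace} give the
bounds on $\bv_h$, $\bS_h$ and $\bs_h$. Then \eqref{pressure} bounds $p_h$, and
\eqref{dmom} bounds $\delta\bv_h$. Taking $u=1$ in \eqref{dint} gives
$\|e_h(t)\|_1\le\|e^0\|_1+\int_Qf_h\le C$.

Let $0<\lambda<1$ and $0\le u\in W^{1,\infty}(\om)$. Since $e^j\ge c_3$, we may
test \eqref{dint} with $\lambda(e^j)^{\lambda-1}u$. Concavity gives
$\lambda(e^j)^{\lambda-1}\delta e^j\le\delta(e^j)^\lambda$. Using also
$\tilde f^j\ge0$ and \eqref{transport}, we find
\begin{equation}\label{renorm}
\bigl(\delta(e^j)^\lambda,u\bigr)
+\bigl(\kappa(e^{j-1})\nn(e^j)^\lambda-(e^j)^\lambda\bv^j,\nn u\bigr)
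\ge c_1\lambda(1-\lambda)\bigl((e^j)^{\lambda-2}|\nn e^j|^2,u\bigr).
\end{equation}
Take $u=1$ and sum over $j$. As $e_h^\lambda\le1+e_h$, it follows that
$z_h:=e_h^{\lambda/2}$ is bounded in $L^2(0,T;W^{1,2}(\om))$ and in
$L^\infty(0,T;L^2(\om))$, hence in $L^{10/3}(Q)$. For $\lambda$ close to $1$, this
bounds $e_h$ in $L^{5\lambda/3}(Q)$. By H\"older's inequality it also bounds
$\nn e_h=\frac2\lambda z_h^{(2-\lambda)/\lambda}\nn z_h$ in
$L^{5\lambda/(\lambda+3)}(Q)$. The two exponents tend to $\frac53$ and $\frac54$
as $\lambda\to1$, which proves the bounds on $e_h$. Since
$\frac35+\frac3{10}=\frac9{10}$, the flux $\bq_h$ is bounded in $L^r(Q)$. As
$W^{1,r'}(\om)\hookrightarrow\mathcal C(\overline\om)$, equation \eqref{dint} now
bounds $\delta e_h$.

Finally, let $\lambda=\frac12$. Both $\nn\sqrt{e_h}=2z_h\nn z_h$ and
$\sqrt{e_h}\,\bv_h$ are bounded in $L^2(0,T;L^1(\om))$. Summing \eqref{renorm} up
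to the time $t_h$ gives the second inequality in \eqref{root}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We let $h\to0$, passing to subsequences without relabelling. By
Lemma~\ref{bounds}, the functions $\bv_h$, $p_h$, $\bS_h$, $\bs_h$ and $e_h$
converge weakly, in the reflexive spaces listed there, to some $\bv$, $p$, $\bS$,
$\bs$ and $e$. Like their approximations, $\bS$ is symmetric and traceless, $\bs$
is tangential, and $e\ge c_3$.

Any of our step functions satisfies, in any norm,
\[
\int_0^{T-\eta}\|z_h(t+\eta)-z_h(t)\|\,dt
\le\eta\sum_{j=2}^k\|z^j-z^{j-1}\|\le\eta\int_0^T\|\delta z_h\|\,dt.
\]
We may thus apply (S) to $\bv_h$ with
$V\hookrightarrow L^2(\om)\hookrightarrow W^{-1,5/3}_{\bn}$, and to $e_h$ with
$W^{1,6/5}(\om)\hookrightarrow L^1(\om)\hookrightarrow W^{-1,r}$. This gives
$\bv_h\to\bv$ in $L^1(0,T;L^2(\om))$ and $e_h\to e$ in $L^1(Q)$. By
Lemma~\ref{bounds}, \eqref{interp}, and \eqref{trace} with $q=2$ and $q=\frac65$,
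these convergences improve to
\begin{equation}\label{strong}
\begin{aligned}
\bv_h&\to\bv&&\text{strongly in $L^m(Q)$ for $m<\tfrac{10}3$, in
$L^2(0,T;L^4(\om))$ and in $L^2(\Gamma)$},\\
e_h&\to e&&\text{strongly in $L^m(Q)$ for $m<\tfrac53$ and in $L^{6/5}(\Gamma)$}.
\end{aligned}
\end{equation}
For $t>h$ we have $\check e_h(t)=e_h(t-h)$. Translations are continuous in $L^1$,
so $\check e_h\to e$ in measure on $Q$ and on $\Gamma$, and we may assume that the
convergence holds almost everywhere. We may also fix a set $J\subset(0,T)$ of full
measure such that
\[
\bv(t)\in V,\qquad \bv_h(t)\to\bv(t)\text{ in }L^2(\om),\qquad
e_h(t)\to e(t)\text{ in }L^1(\om)\qquad\text{for all }t\in J.
\]
In particular, $\|\bv(t)\|_2\le\|\bv_0\|_2$ and $\|e(t)\|_1\le C$ on $J$.

\paragraph{Weak formulation.}
Put $K:=\frac12|\bv|^2$ and $\bq:=\kappa(e)\nn e-e\bv$. By \eqref{strong}, each
product below has at most one factor that converges only weakly. Hence, for
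$1<r<\frac{10}9$,
\begin{align*}
\bv_h\otimes\bv_h&\to\bv\otimes\bv&&\text{strongly in }L^1(0,T;L^2(\om)),\\
\bq_h&\to\bq&&\text{weakly in }L^r(Q),\\
\bS_h\bv_h-(K_h+p_h)\bv_h&\to\bS\bv-(K+p)\bv&&\text{weakly in }L^r(Q),\\
\bs_h\cdot\bv_h&\to\bs\cdot\bv&&\text{weakly in }L^1(\Gamma).
\end{align*}
All these sequences are equi-integrable, so we can pass to the limit in integrals
over $(0,t_h)$. Define
\[
\langle\bg,\bw\rangle:=(\bS-\bv\otimes\bv,\nn\bw)+(\bs,\bw)_\pom.
\]
Since $\|\bv\otimes\bv\|_2\le C\|\bv\|_{1,2}^2$, we have $\bg\in L^1(0,T;V^*)$.
Summing \eqref{dmom} up to $t_h$ and letting $h\to0$, we obtain for $t\in J$
\begin{equation}\label{imom}
(\bv(t)-\bv_0,\bw)+\int_0^t\bigl(\langle\bg,\bw\rangle-(p,\dir\bw)\bigr)=0.
\end{equation}
This holds for all $\bw\in W^{1,5/2}_{\bn}$, and also for all $\bw\in V$, in which
case the pressure term is absent. As a functional of $\bw$, the integrand belongs
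to $L^{5/3}(0,T;W^{-1,5/3}_{\bn})$. This gives \eqref{mom} and the stated
regularity of $\dt\bv$. It also shows that $\bv$ agrees on $J$ with a continuous
function $[0,T]\to W^{-1,5/3}_{\bn}$ whose initial value is $\bv_0$. Being bounded
in $L^2(\om)$, this representative lies in $\mathcal C_w([0,T];L^2(\om))$.

Next, add \eqref{dint} and \eqref{dkin}. The right-hand side of the sum is at most
$h\|u\|_\infty$ in absolute value. Summing up to $t_h$ and letting $h\to0$, we get
for $t\in J$ and $u\in W^{1,\infty}(\om)$
\begin{equation}\label{itot}
\bigl(E(t)-\tfrac12|\bv_0|^2-e_0,u\bigr)
+\int_0^t\Bigl(\bigl(\bS\bv-(K+p)\bv+\bq,\nn u\bigr)+(\bs\cdot\bv,u)_\pom\Bigr)=0.
\end{equation}
By \eqref{trace} we have $\bv\in L^4(0,T;L^2(\pom))$, so
$\bs\cdot\bv\in L^{4/3}(0,T;L^1(\pom))$. The integrand in \eqref{itot} therefore
belongs to $L^r(0,T;W^{-1,r})$. This gives \eqref{tot} and the stated regularity
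of $\dt E$.

\paragraph{Threshold conditions.}
Let $a<b$ belong to $J$. Summing \eqref{dkin} with $u=1$ from $a_h$ to $b_h$ gives
\[
\tfrac12\|\bv_h(b)\|_2^2-\tfrac12\|\bv_h(a)\|_2^2
+\int_{a_h}^{b_h}\bigl((\bS_h,\bD\bv_h)+(\bs_h,\bv_h)_\pom\bigr)\,dt\le0.
\]
Apply Lemma~\ref{lsc} on $Q$ and on $\Gamma$, with $\check e_h$ in place of $e_h$
and $\varphi_h=\chi_{(a_h,b_h)}$. We obtain \eqref{key2} for the integrable
function
\[
\Lambda:=\int_\om F_\A(\bD\bv,\bS,e)\,dx+\int_\pom F_\B(\bv,\bs,e)\,dS.
\]
Condition \eqref{key1} follows from \eqref{imom}. By Lemma~\ref{key} and
\eqref{transport}, at almost every time
\[
\Lambda\le\langle\bg,\bv\rangle=(\bS,\bD\bv)+(\bs,\bv)_\pom.
\]
Lemma~\ref{young} gives the opposite inequalities pointwise, so
\begin{equation}\label{equal}
F_\A(\bD\bv,\bS,e)=\bS\cdot\bD\bv\ \text{ a.e.\ in }Q,\qquad
F_\B(\bv,\bs,e)=\bs\cdot\bv\ \text{ a.e.\ on }\Gamma.
\end{equation}
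By the same lemma, \eqref{graphA} and \eqref{graphB} hold.

\paragraph{Internal energy inequality.}
For $t_0<\dots<t_N$ in $J$, Lemma~\ref{bounds} gives
\[
\sum_{i=1}^N\|e(t_i)-e(t_{i-1})\|_{W^{-1,r}}
\le\liminf_{h\to0}\int_0^T\|\delta e_h\|_{W^{-1,r}}\,dt\le C.
\]
Thus $e$ has bounded variation with values in $W^{-1,r}$, and
$\dt e\in\mathcal M(0,T;W^{-1,r})$. Now let $0\le u\in W^{1,\infty}(\om)$ and let
$a<b$ belong to $J$. By \eqref{dint},
\[
(e_h(b)-e_h(a),u)+\int_{a_h}^{b_h}(\bq_h,\nn u)\,dt
\ge\int_{a_h}^{b_h}(\bS_h\cdot\bD\bv_h,u)\,dt-Th\|u\|_\infty.
\]
Lemma~\ref{lsc} with $\varphi_h=\chi_{(a_h,b_h)}u$, followed by \eqref{equal},
shows that
\[
t\longmapsto(e(t),u)+\int_0^t\bigl((\bq,\nn u)-(\bS\cdot\bD\bv,u)\bigr)
\]
is non-decreasing on $J$. Its derivative is therefore a non-negative measure,
which is \eqref{int}.

\paragraph{Initial condition for the velocity.}
By weak continuity, the bound $\|\bv(t)\|_2\le\|\bv_0\|_2$ extends from $J$ to all
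times. Hence $\|\bv(t)-\bv_0\|_2^2\le2(\bv_0-\bv(t),\bv_0)\to0$ as $t\to0_+$.

\paragraph{Initial condition for the internal energy.}
Let $t\to0_+$ within $J$. By \eqref{itot} with $u=1$ and the previous paragraph,
$\|e(t)\|_1\to\|e_0\|_1$. Letting $h\to0$ in \eqref{root} gives
\[
\bigl(\sqrt{e(t)},u\bigr)\ge\bigl(\sqrt{e_0},u\bigr)-C\sqrt t\,\|\nn u\|_\infty
\qquad\text{for }0\le u\in W^{1,\infty}(\om).
\]
Since $\sqrt{e(t)}$ is bounded in $L^2(\om)$, approximating $\sqrt{e_0}$ in
$L^2(\om)$ by such functions $u$ yields
$\liminf(\sqrt{e(t)},\sqrt{e_0})\ge\|e_0\|_1$. Consequently
\[
\|e(t)-e_0\|_1^2\le C\bigl\|\sqrt{e(t)}-\sqrt{e_0}\bigr\|_2^2
=C\Bigl(\|e(t)\|_1+\|e_0\|_1-2\bigl(\sqrt{e(t)},\sqrt{e_0}\bigr)\Bigr)\to0.
\]
This proves \eqref{init} and completes the proof.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lsc}]
Write $\bz=(\bx,\by)$ and $\bz_h=(\bx_h,\by_h)$. With the convention
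$\bO/|\bO|=\bO$, the vector
\[
F'(\bz,e):=\Bigl((\mu\xi^++\beta)\frac{\bx}{|\bx|},\
\bigl(\mu^{-1}\zeta^++\alpha\bigr)\frac{\by}{|\by|}\Bigr)
\]
is a subgradient of $F(\cdot,e)$ at $\bz$. It is continuous in $e$ for each fixed
$\bz$, and $|F'(\bz,e)|\le C(1+|\bz|)$. By Lemma~\ref{approx} and convexity,
\[
\bx_h\cdot\by_h+c_0h\ge F(\bz_h,e_h)\ge F(\bz,e_h)+F'(\bz,e_h)\cdot(\bz_h-\bz).
\]
Multiply by $\varphi_h$ and integrate over $U$. By dominated convergence,
$\varphi_hF(\bz,e_h)\to\varphi F(\bz,e)$ in $L^1(U)$, and $\varphi_hF'(\bz,e_h)$
converges strongly in $L^2(U)$. Since $\bz_h-\bz\to\bO$ weakly in $L^2(U)$, the
integral of the last term tends to zero, and the claim follows.
\end{proof}

\end{document}
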